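\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\id}{\mathbf 1}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\A}{\mathfrak A}
\newcommand*{\nN}{\mathscr N}
\newcommand*{\B}{\mathscr B}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Convolution algebras of nuclear operators]{An elementary proof of
Pirkovskii's theorems on convolution algebras of nuclear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirkovskii proved that Neufang's convolution algebra of nuclear operators
on $L^p(G)$, $1<p<\infty$, is biprojective exactly when the locally compact
group $G$ is finite, and biflat exactly when $G$ is amenable. We give a short
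direct proof of both theorems, with all their equivalent conditions.
A gliding hump argument replaces the Radon--Nikod\'ym theory, and one
averaging formula replaces the transfer of homological properties
from $L^1(G)$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a locally compact group $G$ and an exponent $1<p<\infty$.
Neufang \cite{N} lifted convolution from $L^1(G)$ to the nuclear operators on
$L^p(G)$, obtaining a Banach algebra $\nN^p(G)$ with quotient $L^1(G)$.
Pirkovskii \cite[Theorems 3.7 and 4.3]{P} showed that this algebra is
biprojective if and only if $G$ is finite, and biflat if and only if $G$
is amenable. His proof of the first result rests on the Radon--Nikod\'ym
property, which holds for $\nN^p(G)$ by a theorem of Diestel and Faires
\cite{DF} and fails for $L^1(G)$ unless $G$ is discrete. His proof of the second
combines Johnson's theorem on the amenability of $L^1(G)$ \cite{J}, the
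injectivity of the Banach space $L^\infty(G)$, and a lemma that lifts biflatness
through an extension of algebras. Both proofs also use Helemskii's theorems on
the augmentation module over $L^1(G)$. For $p=2$, Kalantar and Neufang
\cite{KN} and Crann \cite{C1,C2} later obtained quantum group analogues of the
projectivity results. These concern operator space tensor products and
completely contractive splittings, whereas here $p$ and the norm of the
splitting are arbitrary.

Our purpose is to prove Pirkovskii's two theorems
(Theorems \ref{thm:bipr} and \ref{thm:biflat} below) without any of the
tools just listed. There are three short lemmas.
Lemma \ref{lem:hump} yields discreteness by adding up contractions with
disjoint supports. Lemma \ref{lem:trace} yields compactness and amenability by
applying the trace to one tensor factor. Lemma \ref{lem:aver} gives an explicit
formula that settles both converses. Pirkovskii's characterizations of
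discreteness and compactness by projective modules
\cite[Theorems 3.4 and 3.6]{P} follow along the way. Beyond the basic theory of
Haar measure and of Banach modules, we use only Reiter's characterization of
amenable groups.

\begin{remark}
The statements are known, and several ideas are borrowed. From
\cite[Lemmas 3.1 and 3.2]{P} we take the plan of deducing discreteness from a
linear section of the quotient map onto $L^1(G)$. Our use of right translations
to produce the section is a variant of the use of inversion there. For $p=2$ it
amounts to the second convolution product on the trace class, described in
\cite[Section 2]{C2}. The gliding hump is a classical device, and for $p=2$ and
contractive sections Lemma \ref{lem:hump} is the fact, going back to Kadison and
Singer \cite{KS}, that there is no normal conditional expectation of $\B(H)$
onto a diffuse maximal abelian subalgebra. Applying a character to one tensor
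factor is standard. The averaging formula is modelled on the diagonals for
$L^1(G)$ constructed by Johnson \cite{J} and Stokke \cite{St}.
\end{remark}

\section{Preliminaries}

We write $|X|$ for the left Haar measure of $X\subset G$, $\chi_X$ for its
indicator, and $\Delta$ for the modular function. Let $1/p+1/q=1$. The space of
nuclear operators on $L^p(G)$ is $\A=L^p(G)\Ptens L^q(G)$. Its dual is
$\B(L^p(G))$, under the pairing $\langle T,f\otimes g\rangle=\int_G(Tf)g$.
Pointwise multiplication defines a contractive surjection
\[
D\colon\A\to L^1(G),\qquad D(f\otimes g)=fg .
\]
Its adjoint sends $h\in L^\infty(G)$ to the multiplication operator $M_h$, and
$\Tr u=\int_G Du$.

Put $(\lambda_tf)(s)=f(t^{-1}s)$ and $(r_tf)(s)=f(st^{-1})$, and define
isometries of $\A$ by
\[
\alpha_t(f\otimes g)=\lambda_tf\otimes\lambda_tg,\qquad
\beta_t(f\otimes g)=\Delta(t)^{-1}\,r_tf\otimes r_tg .
\]
They depend strongly continuously on $t$, and $\alpha_s\alpha_t=\alpha_{st}$,
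$\beta_s\beta_t=\beta_{ts}$, $D\alpha_t=\lambda_tD$. For $a\in L^1(G)$ let
$\alpha(a)u=\int_G a(t)\alpha_tu\,dt$ and $\beta(a)u=\int_G a(t)\beta_tu\,dt$.
The usual formulas for convolution give
\begin{equation}\label{eq:rules}
\begin{aligned}
D\alpha(a)u&=a*Du, &\qquad \alpha(a)\alpha(b)&=\alpha(a*b),\\
D\beta(a)u&=Du*a, &\qquad \beta(a)\beta(b)&=\beta(b*a).
\end{aligned}
\end{equation}

Neufang's product of $u,v\in\A$, which we write as $uv$, is defined by
$\langle T,uv\rangle=\langle M_h,v\rangle$, where
$h(t)=\langle\lambda_t^{-1}T\lambda_t,u\rangle=\langle T,\alpha_tu\rangle$.
In other words (cf.\ \cite{N}, \cite[Section 6]{CN}),
\begin{equation}\label{eq:prod}
uv=\alpha(Dv)u .
\end{equation}
With this product $\A$ is the algebra $\nN^p(G)$. It follows at once that
\begin{equation}\label{eq:basic}
D(uv)=Dv*Du,\qquad \alpha_t(uv)=u(\alpha_tv).
\end{equation}
In particular, $\Tr$ is a character. It makes $\CC$ into a right $\A$-module
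$\CC_{\Tr}$. We make $L^1(G)$ into a right $\A$-module by $a\cdot u=Du*a$.
The isometric anti-automorphism $a\mapsto\tilde a$ of $L^1(G)$, where
$\tilde a(t)=\Delta(t)^{-1}a(t^{-1})$, identifies this module with the one in
\cite{P}, whose action is $a*(Du)^\sim$.

For a compact neighbourhood $U$ of the identity, let
$e_U=|U|^{-1}\chi_U\otimes\chi_U$. Then $\|e_U\|=1$ and $De_U=\chi_U/|U|$.
By strong continuity, as $U$ shrinks,
\begin{equation}\label{eq:bai}
ue_U\to u,\qquad \beta(De_U)u\to u\qquad(u\in\A).
\end{equation}
Thus $(e_U)$ is a right bounded approximate identity (b.a.i.). Both
$\CC_{\Tr}$ and $L^1(G)$ are essential modules, that is, the products
$x\cdot u$ span a dense subspace.

We need the following standard criteria; see \cite[IV.5, VII.2]{H} and
\cite[Propositions 1.2 and 1.7]{DP}. Let $A$ be a Banach algebra, $X$ an
essential right Banach $A$-module, and $\pi\colon X\Ptens A\to X$ the action.
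Then $X$ is projective if and only if there is a (bounded) morphism
$\theta\colon X\to X\Ptens A$ with $\pi\theta=\id$. It is flat if and only if
$\pi^*$ has a left inverse morphism or, equivalently, there is a morphism
$\theta\colon X\to(X\Ptens A)^{**}$ with $\pi^{**}\theta x=x$ for all $x\in X$.
The same conditions, with $X=A$ and $\theta$ a bimodule morphism, characterize
\emph{biprojective} and \emph{biflat} algebras. We call such a bimodule
morphism a \emph{splitting}. In particular, $\CC_{\Tr}$ is projective
(resp.\ flat) if and only if some $m\in\A$ (resp.\ $m\in\A^{**}$) satisfies
\begin{equation}\label{eq:m}
\langle m,\Tr\rangle=1,\qquad m\cdot v=(\Tr v)\,m\quad(v\in\A).
\end{equation}

A biprojective (resp.\ biflat) algebra $A$ is \emph{superbiprojective}
(resp.\ \emph{superbiflat}) if the Hochschild group $\mathscr H^2(A,X)$ vanishes
for all (resp.\ all dual) Banach $A$-bimodules $X$. As in \cite{P}, these
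conditions are handled by a general observation of Selivanov \cite{Sel}.
Since that manuscript is unpublished, we include a proof.

\begin{lemma}[Selivanov]\label{lem:super}
A biprojective Banach algebra $A$ with a right identity is superbiprojective.
A biflat Banach algebra $A$ with a right b.a.i.\ is superbiflat.
\end{lemma}

\begin{proof}
Let $A_+$ be the unitization and $\CC_0=A_+/A$. The right identity
(resp.\ right b.a.i.) makes $\CC_0$ a projective (resp.\ flat) left module
\cite[IV.1, VII.1]{H}, and $A$ and $A_+$ are projective (resp.\ flat) right
modules. Hence $\CC_0\Ptens A$ and $\CC_0\Ptens A_+$ are projective
(resp.\ flat) bimodules \cite[IV.5, VII.2]{H}, as is $A$. So for any
(resp.\ any dual) bimodule $X$, the bimodule functors $\Ext^n(\,\cdot\,,X)$,
$n\ge1$, vanish on all three. The long exact sequences associated with
\[
0\to\CC_0\Ptens A\to\CC_0\Ptens A_+\to\CC_0\to0,\qquad
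0\to A\to A_+\to\CC_0\to0
\]
give first $\Ext^2(\CC_0,X)=0$ and then $\mathscr H^2(A,X)=\Ext^2(A_+,X)=0$.
\end{proof}

\section{Biprojectivity}

\begin{lemma}\label{lem:hump}
If $D$ has a bounded linear right inverse $S$, then $G$ is discrete.
\end{lemma}

\begin{proof}
Suppose that $G$ is not discrete. Then points are null, so each relatively
compact set is covered by finitely many open sets of arbitrarily small measure.
If it has positive measure, it therefore has subsets of arbitrarily small
positive measure. Consider $S^*\colon\B(L^p(G))\to L^\infty(G)$. Write
$P_X=M_{\chi_X}$, and say that an operator $T$ \emph{lives on} $X$ if
$T=P_XTP_X$.

\smallskip
\emph{Claim. For each relatively compact Borel set $X$ with $|X|>0$, there are
a Borel set $Y\subset X$ with $|Y|>0$ and a contraction $T$ living on
$X\setminus Y$ such that $\re S^*T\ge 1/2$ a.e.\ on $Y$.}
\smallskip

To a finite partition $\{E_j\}$ of $X$ into sets of positive measure, associate
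the averaging operator $K=\sum_j|E_j|^{-1}\chi_{E_j}\otimes\chi_{E_j}$.
It is a contraction living on $X$. As the partition is refined, $K\to P_X$
strongly (check on simple functions), and hence weak$^*$. Therefore
\[
\int_XS^*K=\langle K,S\chi_X\rangle\longrightarrow
\langle P_X,S\chi_X\rangle=\int_XDS\chi_X=|X| .
\]
So we can fix a partition for which $\re S^*K\ge3/4$ on a Borel set
$Z\subset X$ of positive measure. For $Y\subset Z$, the operator
\[
T=P_{X\setminus Y}KP_{X\setminus Y}
=\sum_j|E_j|^{-1}\chi_{E_j\setminus Y}\otimes\chi_{E_j\setminus Y}
\]
is a contraction living on $X\setminus Y$. Since $p,q<\infty$, it tends to $K$
in norm as $|Y|\to0$. Choose $|Y|>0$ so small that
$\|S^*T-S^*K\|_\infty\le1/4$. This proves the claim.

Starting from a compact set $X_0$ of positive measure, apply the claim
repeatedly. We get sets $X_0\supset X_1\supset\cdots$ of positive measure and
contractions $T_k$ living on $X_{k-1}\setminus X_k$, with $\re S^*T_k\ge1/2$
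a.e.\ on $X_k$. The $T_k$ live on disjoint sets, so $T_1+\dots+T_n$ is a
contraction on $L^p(G)$. But $\re S^*(T_1+\dots+T_n)\ge n/2$ a.e.\ on $X_n$.
Hence $\|S\|\ge n/2$ for every $n$, a contradiction.
\end{proof}

Right inverses of $D$ will come from the contraction
\[
\mu\colon L^1(G)\Ptens\A\to\A,\qquad \mu(a\otimes v)=\beta(a)v .
\]
By \eqref{eq:rules}, it lifts the action of $\A$ on $L^1(G)$:
\begin{equation}\label{eq:mu}
D\mu(a\otimes v)=Dv*a=a\cdot v .
\end{equation}

\begin{theorem}\label{thm:discr}
The right $\nN^p(G)$-module $L^1(G)$ is projective if and only if $G$ is
discrete.
\end{theorem}

\begin{proof}
If $\theta$ is a right inverse of the action $L^1(G)\Ptens\A\to L^1(G)$, then
$D\mu\theta=\id$ by \eqref{eq:mu}, and Lemma \ref{lem:hump} applies.
Conversely, let $G$ be discrete and put $e=e_{\{1\}}$. Then $De$ is the unit of
$L^1(G)$, and by \eqref{eq:rules} and \eqref{eq:prod} the map
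$a\mapsto De\otimes\alpha(a)e$ is a morphism right inverse to the action.
\end{proof}

\begin{lemma}\label{lem:trace}
\textup{(a)} If $\A$ is biprojective (resp.\ biflat), then \eqref{eq:m} has a
solution in $\A$ (resp.\ in $\A^{**}$).

\textup{(b)} If \eqref{eq:m} has a solution in $\A$ (resp.\ in $\A^{**}$), then
$G$ is compact (resp.\ amenable).
\end{lemma}

\begin{proof}
(a) Let $\theta$ be a splitting and put
$R=(\Tr\otimes\id)^{**}\theta\colon\A\to\A^{**}$. In the biprojective case $R$
takes values in $\A$. Since $\Tr$ is a character,
\[
R(uv)=(\Tr u)\,Rv=(Ru)\cdot v,\qquad \langle Ru,\Tr\rangle=\Tr u .
\]
If $\Tr u=0$, then $Ru=\lim R(ue_U)=0$. So there is an $m$ with
$Ru=(\Tr u)\,m$ for all $u$, and the displayed identities become \eqref{eq:m}.

(b) Choose $v$ with $\Tr v=1$. Then $\Tr\alpha_tv=1$, and \eqref{eq:basic}
gives
\[
\alpha_t^{**}m=\alpha_t^{**}(m\cdot v)=m\cdot\alpha_tv=m\qquad(t\in G).
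\]
Hence $\varphi=D^{**}m$ is a left invariant functional on $L^\infty(G)$ with
$\varphi(1)=1$. Translations are lattice automorphisms of $L^\infty(G)$, so the
total variation $|\varphi|$ is left invariant too, and $|\varphi|/\|\varphi\|$
is a left invariant mean. If $m\in\A$, then $|Dm(t)|\,dt$ is a finite left Haar
measure, so $G$ is compact.
\end{proof}

\begin{theorem}\label{thm:comp}
The right $\nN^p(G)$-module $\CC_{\Tr}$ is projective if and only if $G$ is
compact.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{lem:trace}(b). If $G$ is compact, then $m=e_G$ is
fixed by every $\alpha_t$, so it satisfies \eqref{eq:m} by \eqref{eq:prod}.
\end{proof}

We now construct splittings. For $f\in L^1(G)$ and a compact neighbourhood $U$
of the identity, define $\theta_{f,U}\colon\A\to\A\Ptens\A$ by the Bochner
integral
\[
\theta_{f,U}(u)=\int_Gf(t)\;\alpha_{t^{-1}}u\otimes\alpha_te_U\,dt .
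\]
This is linear in $f$, and $\|\theta_{f,U}\|\le\|f\|_1$.

\begin{lemma}\label{lem:aver}
Let $\int_Gf=1$ and $u,v\in\A$. Then
\begin{itemize}
\item[(a)] $\theta_{f,U}(vu)=v\cdot\theta_{f,U}(u)$;
\item[(b)] $\|\theta_{f,U}(u)\cdot v-\theta_{f,U}(uv)\|
\le\|u\|\int_G|Dv(s)|\,\|\lambda_sf-f\|_1\,ds$;
\item[(c)] $\pi\theta_{f,U}(u)\to u$ as $U$ shrinks.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{eq:basic}. The substitution
$t\mapsto s^{-1}t$ shows that
$(\id\otimes\alpha_s)\theta_{f,U}(u)=\theta_{\lambda_sf,U}(\alpha_su)$.
Hence, by \eqref{eq:prod},
\[
\theta_{f,U}(u)\cdot v-\theta_{f,U}(uv)
=\int_GDv(s)\,\theta_{\lambda_sf-f,\,U}(\alpha_su)\,ds ,
\]
which gives (b). For (c), put $u_t=\alpha_{t^{-1}}u$. By \eqref{eq:basic},
\[
\pi\theta_{f,U}(u)-u=\int_Gf(t)\,\alpha_t(u_te_U-u_t)\,dt .
\]
Here $\|u_te_U-u_t\|\le2\|u\|$. Since $t\mapsto u_t$ is continuous and $(e_U)$
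is a right b.a.i., this norm tends to zero uniformly on compact subsets of $G$.
So the integral tends to zero.
\end{proof}

\begin{theorem}\label{thm:bipr}
For every locally compact group $G$ and every $1<p<\infty$, the following are
equivalent:
\begin{itemize}
\item[(i)] $\nN^p(G)$ is biprojective;
\item[(ii)] $\nN^p(G)$ is superbiprojective;
\item[(iii)] $G$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii). By Lemma \ref{lem:trace}, $G$ is compact. Let
$\theta\colon\A\to\A\Ptens\A$ be a splitting and put
$Q=\mu(D\otimes\id)\theta\colon\A\to\A$. By \eqref{eq:mu} and
\eqref{eq:basic}, $DQ=D\pi\theta=D$. Since $\theta$ is a left module morphism
and $\beta(D(vx))=\beta(Dv)\beta(Dx)$ for $v,x\in\A$, we also have
\[
Q(vu)=\beta(Dv)Qu\qquad(u,v\in\A).
\]
If $Du=0$, then $e_Uu=0$ by \eqref{eq:prod}, so \eqref{eq:bai} gives
$Qu=\lim\beta(De_U)Qu=\lim Q(e_Uu)=0$. As $D$ is onto, it follows that $Q=SD$
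for a bounded operator $S\colon L^1(G)\to\A$, and that $DS=\id$. By
Lemma \ref{lem:hump}, the compact group $G$ is discrete, hence finite.

(iii)$\Rightarrow$(ii). Take $f=1/|G|$ and $U=\{1\}$. This is the smallest
neighbourhood of the identity, so the limits in \eqref{eq:bai} and
Lemma \ref{lem:aver}(c) are attained at $U$. As $\lambda_sf=f$, that lemma
shows that $\theta_{f,U}$ is a splitting. Since $e_U$ is a right identity,
Lemma \ref{lem:super} applies.

(ii)$\Rightarrow$(i) holds by definition.
\end{proof}

\section{Biflatness}

We use Reiter's condition \cite[Section 3.2]{G}: if $G$ is amenable, then there
is a net $(f_i)$ of nonnegative functions in $L^1(G)$ with $\int_Gf_i=1$ such
that $\|\lambda_sf_i-f_i\|_1\to0$ uniformly for $s$ in compact sets.

\begin{theorem}\label{thm:biflat}
For every locally compact group $G$ and every $1<p<\infty$, the following are
equivalent:
\begin{itemize}
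\item[(i)] $\nN^p(G)$ is biflat;
\item[(ii)] $\nN^p(G)$ is superbiflat;
\item[(iii)] the right $\nN^p(G)$-module $\CC_{\Tr}$ is flat;
\item[(iv)] $G$ is amenable.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem:super} and \eqref{eq:bai} give (i)$\Leftrightarrow$(ii), and
Lemma \ref{lem:trace} gives (i)$\Rightarrow$(iii)$\Rightarrow$(iv).

(iv)$\Rightarrow$(i). Take $(f_i)$ as above. The maps $\theta_{f_i,U}$ are
contractions, so we can define a linear contraction
$\theta\colon\A\to(\A\Ptens\A)^{**}$ by
\[
\theta(u)=\lim_i\,\lim_U\,\theta_{f_i,U}(u),
\]
where both are weak$^*$ limits along fixed ultrafilters containing the tails of
the respective directed sets. The module actions on the bidual and the map
$\pi^{**}$ are weak$^*$ continuous. Hence parts (a) and (c) of
Lemma \ref{lem:aver} give $\theta(vu)=v\cdot\theta(u)$ and
$\pi^{**}\theta(u)=u$. The bound in part (b) does not depend on $U$, so
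\[
\|\theta(u)\cdot v-\theta(uv)\|
\le\|u\|\lim_i\int_G|Dv(s)|\,\|\lambda_sf_i-f_i\|_1\,ds .
\]
The limit is zero, because $Dv$ is integrable while $\|\lambda_sf_i-f_i\|_1$ is
at most $2$ and tends to zero uniformly on compact sets. Thus $\theta$ is a
splitting.
\end{proof}

\begin{remark}
The proofs also show that whenever $\nN^p(G)$ is biprojective or biflat, the
splitting can be chosen of norm one.
\end{remark}

\begin{thebibliography}{99}
\bibitem{C1}
Crann, J.
{\em Amenability and covariant injectivity of locally compact quantum
groups II}, arXiv:1507.03296.
\bibitem{C2}
Crann, J.
{\em Inner amenability and approximation properties of locally compact quantum
groups}, arXiv:1709.01770.
\bibitem{CN}
Crann, J. and Neufang, M.
{\em A Banach algebra encoding quantum group duality}, arXiv:2602.19589.
\bibitem{DP}
Dales, H. G. and Polyakov, M. E.
{\em Homological properties of modules over group algebras},
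Proc. London Math. Soc. \textbf{89} (2004), 390--426.
\bibitem{DF}
Diestel, J. and Faires, B.
{\em On vector measures},
Trans. Amer. Math. Soc. \textbf{198} (1974), 253--271.
\bibitem{G}
Greenleaf, F. P.
{\em Invariant Means on Topological Groups and Their Applications},
Van Nostrand, New York, 1969.
\bibitem{H}
Helemskii, A. Ya.
{\em The Homology of Banach and Topological Algebras},
Kluwer, Dordrecht, 1989.
\bibitem{J}
Johnson, B. E.
{\em Cohomology in Banach algebras},
Mem. Amer. Math. Soc. \textbf{127} (1972);
{\em Approximate diagonals and cohomology of certain annihilator Banach
algebras}, Amer. J. Math. \textbf{94} (1972), 685--698.
\bibitem{KS}
Kadison, R. V. and Singer, I. M.
{\em Extensions of pure states},
Amer. J. Math. \textbf{81} (1959), 383--400.
\bibitem{KN}
Kalantar, M. and Neufang, M.
{\em Duality, cohomology, and geometry of locally compact quantum groups},
arXiv:1110.4933.
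\bibitem{N}
Neufang, M.
{\em Abstrakte Harmonische Analyse und Modulhomomorphismen \"uber
von Neumann-Algebren}, Ph.D. thesis, Saarbr\"ucken, 2000.
\bibitem{P}
Pirkovskii, A. Yu.
{\em Biprojectivity and biflatness for convolution algebras of nuclear
operators}, Canad. Math. Bull. \textbf{47} (2004), 445--455;
arXiv:math/0206233.
\bibitem{Sel}
Selivanov, Yu. V.
{\em Superbiprojective and superbiflat Banach algebras},
unpublished manuscript, Odense, 2001 (as quoted in \cite{P}).
\bibitem{St}
Stokke, R.
{\em Approximate diagonals and F{\o}lner conditions for amenable group and
semigroup algebras}, Studia Math. \textbf{164} (2004), 139--159.
\end{thebibliography}
\end{document}
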